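\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bi}{\mathbf i}
\newcommand{\br}{\mathbf r}
\newcommand{\bz}{\mathbf z}

\title[The residue formula for quiver cycles]{The residue formula for Grothendieck classes of quiver cycles, one variable at a time}
\author{Claude}
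\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Allman's iterated residue formula for the Grothendieck class of a Dynkin quiver cycle with rational singularities. After Reineke's resolution is refined to complete flags, each residue variable corresponds to one projective bundle, and the only push-forward formula required follows from division with remainder. The proof uses no localization, no Gysin formula for Grassmann bundles, and no Grothendieck polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a Dynkin quiver $Q$ with vertices $Q_0$ and arrows $Q_1$, where the arrow $a$ runs from $t(a)$ to $h(a)$. Write $T(i)$ for the set of tails of the arrows that end at $i$. A dimension vector $\mathbf v=(v_i)_{i\in Q_0}$ determines spaces $E_i=\mathbb C^{v_i}$, and the group $G=\prod_i GL(E_i)$ acts by change of basis on
\[
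V=\bigoplus_{a\in Q_1}\Hom(E_{t(a)},E_{h(a)}).
\]
The orbit closures $\Omega\subset V$ are the \emph{quiver cycles}. We are concerned with the $K$-theory classes of their structure sheaves, and of the degeneracy loci modelled on them.

When $\Omega$ has rational singularities, several formulas for $[\cO_\Omega]$ have been derived from Reineke's resolution \cite{Re}. Buch \cite{Bu08} wrote the class in terms of stable Grothendieck polynomials, and Knutson and Shimozono \cite{KS} in terms of Demazure operators. Allman \cite[Theorem~4.1]{Al} wrote it as an iterated residue of an explicit rational function. His formula lifts a cohomological one of Rim\'anyi \cite{Ri}, by means of a residue operation due to Rim\'anyi and Szenes \cite{RS}.

Our aim is a simpler proof of Allman's theorem. The proof in \cite{Al}, the only one we know of, passes through an alternating sequence of zero loci and Grassmann bundles. The zero loci are handled by the $K$-theoretic Thom--Porteous formula \cite{Bu02} and a factorization of Grothendieck polynomials. For the Grassmann bundles, a localization sum is converted into a multivariable residue, superfluous variables are eliminated, and the result is dualized. The conversion is only sketched in \cite{Al}; Weber and Zielenkiewicz \cite{WZ} later gave proofs of formulas of this kind.

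All of these steps can be dropped. Allman's variables come in alphabets, one for each Grassmann bundle, but the integrand does not depend on this grouping: it depends only on the word that records the vertex of each variable. We therefore use the complete flags described by that word. They form a tower of projective bundles, and the representations preserving a flag form a vector subbundle over it. It remains to push one Koszul class down the tower, and each step is a residue in a single variable. This computation takes up Sections \ref{s:PB} and \ref{s:proof}. Two geometric inputs that \cite{Al} quotes from \cite{Re} and \cite{Bu08} are needed here as well, and we include their short proofs.

The individual tools are known, and our contribution is to combine them into a proof of this theorem. The one-variable push-forward formula appears, for instance, in \cite[Section~3]{Ne} and \cite[Section~4.2]{WZ}. Negu\c t \cite{Ne} and Darondeau and Pragacz \cite{DP} iterate such formulas along projective towers. Anderson \cite{An}, following a method of Kazarian, treats vexillary degeneracy loci by refining flags and passing to such a tower. The Koszul class of Reineke's subbundle is the starting point of \cite{KS}.

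Section \ref{s:QR} recalls what we need about representations and degeneracy loci. Section \ref{s:RS} treats the resolution and its refinement. The residue operation is defined in Section \ref{s:IR}, and the theorem is stated in Section \ref{s:MT}. Section \ref{s:PB} contains the push-forward formula and Section \ref{s:proof} the proof.

\section{Quiver representations and degeneracy loci}\label{s:QR}

\subsection{Representations of Dynkin quivers}
We work over $\mathbb C$. Note that $Q$ has no loops and no multiple edges. We use three classical facts about its representations.

First, the indecomposable representations $U_\varphi$ are classified by their dimension vectors, which are the positive roots $\varphi\in\Phi^+$ \cite{Ga}. So each quiver cycle is the orbit closure $\Omega_m$ of a representation $\bigoplus_\varphi U_\varphi^{\oplus m_\varphi}$ with $\sum_\varphi m_\varphi\varphi=\mathbf v$.

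Second, for representations $A=(A_i,\phi_a)$ and $A'=(A'_i,\phi'_a)$, the linear map
\begin{equation}\label{e:delta}
\bigoplus_{i\in Q_0}\Hom(A_i,A'_i)\to\bigoplus_{a\in Q_1}\Hom(A_{t(a)},A'_{h(a)}),
\qquad \xi\mapsto(\xi_{h(a)}\phi_a-\phi'_a\xi_{t(a)})_a
\end{equation}
has kernel $\Hom_Q(A,A')$ and cokernel $\Ext^1_Q(A,A')$ \cite{Rin76}. Hence $\dim\Hom_Q-\dim\Ext^1_Q$ is the \emph{Euler form} of the dimension vectors,
\[
\langle\alpha,\beta\rangle=\sum_i\alpha_i\beta_i-\sum_a\alpha_{t(a)}\beta_{h(a)}.
\]

Third, the category of representations is directed (see \cite{Rin84,Re}): there is a total order on $\Phi^+$ with $\Hom_Q(U_\alpha,U_\beta)=0$ for $\alpha>\beta$ and $\Ext^1_Q(U_\alpha,U_\beta)=0$ for $\alpha\le\beta$. These two spaces are thus never both nonzero, and so
\begin{equation}\label{e:homext}
\begin{aligned}
\langle\alpha,\beta\rangle\ge0&\ \Longrightarrow\ \Ext^1_Q(U_\alpha,U_\beta)=0,\\
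\langle\alpha,\beta\rangle\le0&\ \Longrightarrow\ \Hom_Q(U_\alpha,U_\beta)=0.
\end{aligned}
\end{equation}

As in \cite{Al}, we assume throughout that $\Omega=\Omega_m$ has \emph{rational singularities}. This means that $\cO_\Omega\to R\rho_*\cO_{Z'}$ is an isomorphism for one, equivalently every, resolution $\rho:Z'\to\Omega$. It implies that $\Omega$ is Cohen--Macaulay \cite[Theorem~5.10]{KM}.

\subsection{Degeneracy loci}
Let $X$ be a smooth projective variety carrying vector bundles $\cE_i$ of ranks $v_i$, and let $S$ be the total space of
\[
\cV=\bigoplus_{a\in Q_1}\Hom(\cE_{t(a)},\cE_{h(a)}).
\]
Over an open set $U\subset X$ on which the $\cE_i$ are trivial, $S$ is $U\times V$. Since $\Omega$ is $G$-stable, the subvarieties $U\times\Omega$ glue to a subvariety $\widetilde\Omega\subset S$.

The bundles $\cE_i$ together with a section $f:X\to S$ form a \emph{$Q$-bundle}. Its \emph{degeneracy locus} is the subscheme $\Omega(\cE_\bullet)=f^{-1}(\widetilde\Omega)$. The $Q$-bundle is \emph{generic} if every component of this locus has codimension $\codim(\Omega,V)$ in $X$. We denote pullbacks of bundles by the same letters, and on smooth varieties we identify the Grothendieck groups of vector bundles and of coherent sheaves. The following lemma is standard; compare \cite[Section~4]{Bu08}.

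\begin{lem}\label{l:pullback}
For a generic $Q$-bundle, $[\cO_{\Omega(\cE_\bullet)}]=f^*[\cO_{\widetilde\Omega}]$ in $K(X)$.
\end{lem}

\begin{proof}
Locally $f(X)\subset S$ is defined by a regular sequence of length $\dim V$. By genericity, this sequence cuts out a subscheme of codimension $\dim V$ in the Cohen--Macaulay variety $\widetilde\Omega$, so it is regular on $\widetilde\Omega$ too. Its Koszul complex then shows that the higher Tor sheaves of $\cO_{f(X)}$ and $\cO_{\widetilde\Omega}$ vanish.
\end{proof}

\section{Resolution of singularities and complete flags}\label{s:RS}

Let $\cI_1,\dots,\cI_\ell$ be disjoint sets of positive roots whose union contains every $\varphi$ with $m_\varphi\neq0$. They form a \emph{directed partition} if, for all $\alpha\in\cI_s$ and $\beta\in\cI_u$,
\[
\langle\alpha,\beta\rangle\ge0\ \text{ when } s\le u,
\qquad
\langle\alpha,\beta\rangle\le0\ \text{ when } s>u.
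\]
Given such a partition, put $A^s=\bigoplus_{\varphi\in\cI_s}U_\varphi^{\oplus m_\varphi}$. Let $\bi_s$ list once each vertex $i$ with $A^s_i\ne0$, in an order that puts tails of arrows before their heads. Let $\br_s$ list the corresponding dimensions $\dim A^s_i$. The concatenations
\[
\bi=\bi_1\cdots\bi_\ell=(i_1,\dots,i_p),\qquad
\br=\br_1\cdots\br_\ell=(r_1,\dots,r_p)
\]
form a \emph{resolution pair} for $\Omega_m$.

Repeating each $i_k$ exactly $r_k$ times produces a word
\[
w=w_1\cdots w_n=i_1^{r_1}\cdots i_p^{r_p},
\]
in which the vertex $i$ occurs $v_i$ times. A \emph{flag of type $w$} is a chain of $Q_0$-graded subspaces
\[
\textstyle\bigoplus_iE_i=F^0\supset F^1\supset\dots\supset F^n=0
\]
such that $F^{c-1}/F^c$ is a line at the vertex $w_c$. These flags form a homogeneous space $\Fl$ for $G$. Consider the vector subbundle
\[
Z=\{(F,\psi)\in\Fl\times V:\ \text{every $F^c$ is a subrepresentation of $\psi$}\}
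\]
and its projection $\rho:Z\to V$. The first two paragraphs of the next proof establish Reineke's theorem \cite{Re}, and the third passes to complete flags.

\begin{prop}\label{p:res}
The image of $\rho$ is $\Omega$, and $\cO_\Omega\to R\rho_*\cO_Z$ is an isomorphism.
\end{prop}

\begin{proof}
Let $\phi\in V$ represent $A^1\oplus\dots\oplus A^\ell$, so that $\Omega=\overline{G\phi}$. Consider the coarse flag with members $A^s\oplus\dots\oplus A^\ell$. Let $P\subset G$ be its stabilizer and $W\subset V$ the space of representations preserving it. Both $\operatorname{Lie}P$ and $W$ consist of the blocks $A^s\to A^u$ with $s\le u$.

The differential at the identity of $P\to W$, $g\mapsto g\phi$, is the direct sum of the maps \eqref{e:delta} for these blocks. Its cokernel $\bigoplus_{s\le u}\Ext^1_Q(A^s,A^u)$ vanishes by \eqref{e:homext}, so $P\phi$ is open in $W$. Also by \eqref{e:homext}, $\Hom_Q(A^s,A^u)=0$ for $s>u$, so the stabilizer of $\phi$ in $G$ lies in $P$. Thus the smooth irreducible variety $Z'=G\times^PW\subset G/P\times V$ has an open $G$-orbit that maps isomorphically onto $G\phi$. As $Z'\to V$ is projective, it is a resolution of $\Omega$.

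Keeping only the members of a flag at the ends of the lists $\bi_s$ defines a map $\Fl\to G/P$, which is a tower of projective bundles. We claim that if $\psi$ preserves the coarse flag, then it preserves every refinement of type $w$. Indeed, a new member gives a subspace of some subquotient, say the $s$th. For some vertex $i$ of $\bi_s$, this subspace is zero at the vertices before $i$ and is everything at the vertices after $i$. Since tails precede heads, it is a subrepresentation. Hence $Z=Z'\times_{G/P}\Fl$ is a tower of projective bundles over $Z'$. The derived direct image of $\cO_Z$ on $Z'$ is therefore $\cO_{Z'}$, whose derived direct image is $\cO_\Omega$ because the singularities are rational.
\end{proof}

\section{Iterated residue operations}\label{s:IR}

Let $B$ be a commutative ring. Call a fraction $H=g/q$ \emph{admissible} if $g\in B[z^{\pm1}]$ and $q\in B[z]$ is a polynomial whose constant and leading coefficients are units. Such a $q$ is invertible both in $B((z))$ and in $B((z^{-1}))$, so $H$ has an expansion $H_0$ in the first ring and $H_\infty$ in the second. The sum of the residues of $H\,dz/z$ at zero and infinity is
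\[
\Res_{z=0,\infty}H\,\frac{dz}z=(\text{constant term of }H_0)-(\text{constant term of }H_\infty).
\]
Two properties are immediate.
\begin{enumerate}
\item[(R1)] The operation takes values in $B$, is $B$-linear, and vanishes when $H$ is a Laurent polynomial.
\item[(R2)] It commutes with every ring homomorphism $B\to B'$.
\end{enumerate}
An iterated residue is evaluated from the inside out, and factors that do not contain the current variable are treated as constants. For an alphabet $\bz$, the symbol $\Res_{\bz=0,\infty}$ stands for the residues in all of its variables. For the form considered below, their order within an alphabet will be seen not to matter.

\begin{example}\label{x:basic}
Let $q$ be as above, of degree $e$ and with $q(0)=1$, and let $0\le d<e$. The expansion of $z^d/q$ at zero begins with $z^d$, and the expansion at infinity contains only negative powers. Therefore
\[
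\Res_{z=0,\infty}\frac{z^d}{q(z)}\frac{dz}z=
\begin{cases}1&\text{if }d=0,\\0&\text{if }0<d<e.\end{cases}
\]
\end{example}

\section{The main theorem}\label{s:MT}

For a vector bundle $\cA$, put
\[
\lambda(\cA;z)=\sum_{d\ge0}(-z)^d\,[\wedge^d\cA].
\]
In the notation of \cite{Al}, this is the product $\prod(1-\epsilon z)$ over the Grothendieck roots $\epsilon$ of $\cA$. It is multiplicative in short exact sequences. Its constant coefficient is $1$ and its leading coefficient is the unit $\pm[\det\cA]$. By (R2), it makes no difference whether residues are taken before or after symmetric functions of the roots are evaluated in $K$-theory.

Given a resolution pair $(\bi,\br)$, introduce alphabets $\bz_k=\{z_{k1},\dots,z_{kr_k}\}$ for $1\le k\le p$. Allman's \emph{residue}, \emph{interference} and \emph{differential factors} are
\begin{align*}
R_k&=\prod_{y\in\bz_k}\frac{\prod_{j\in T(i_k)}\lambda(\cE_j;y)}{\lambda(\cE_{i_k};y)},\\
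I_k&=\prod_{y\in\bz_k}
\frac{\prod_{l<k,\ i_l=i_k}\ \prod_{x\in\bz_l}(1-y/x)}
     {\prod_{l<k,\ i_l\in T(i_k)}\ \prod_{x\in\bz_l}(1-y/x)},\\
D_k&=\prod_{1\le b<c\le r_k}\Bigl(1-\frac{z_{kc}}{z_{kb}}\Bigr)\ \prod_{c=1}^{r_k}\frac{dz_{kc}}{z_{kc}}.
\end{align*}

\begin{thm}[Allman]\label{t:main}
Let $\Omega_m$ be a quiver cycle with rational singularities for a Dynkin quiver $Q$, and let $(\bi,\br)$ be any resolution pair for it. For every generic $Q$-bundle on a smooth complex projective variety $X$,
\[
[\cO_{\Omega_m(\cE_\bullet)}]=\Res_{\bz_1=0,\infty}\cdots\Res_{\bz_p=0,\infty}\Bigl(\prod_{k=1}^pR_kI_kD_k\Bigr)
\quad\text{in }K(X).
\]
\end{thm}

\begin{example}
For $Q=\{1\to2\to3\}$ and $\mathbf v=(1,2,1)$, let $\Omega$ be the hypersurface on which the composite $E_1\to E_3$ vanishes. The directed partition $\{(0,1,1)\}$, $\{(1,1,0)\}$ gives $\bi=(2,3,1,2)$ and $\br=(1,1,1,1)$. Write $\alpha=[\cE_1]$, $\beta=[\det\cE_2]$, $\gamma=[\cE_3]$, $q(z)=\lambda(\cE_2;z)$ and $\bz_k=\{x_k\}$. The form is $\prod_k dx_k/x_k$ times
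\[
\frac{1-\alpha x_1}{q(x_1)}\cdot
\frac{q(x_2)}{(1-\gamma x_2)(1-x_2/x_1)}\cdot
\frac1{1-\alpha x_3}\cdot
\frac{(1-\alpha x_4)(1-x_4/x_1)}{q(x_4)(1-x_4/x_3)}.
\]
Here each residue is a value at zero minus a value at infinity. The residues in $x_4$ and $x_3$ contribute $1$, and the residue in $x_2$ contributes $1-\beta x_1/\gamma$. The residue in $x_1$ then gives $1-\alpha/\gamma$, the class of the zero locus of a section of $\Hom(\cE_1,\cE_3)$.
\end{example}

\section{Projective bundles and residues}\label{s:PB}

\begin{prop}\label{p:push}
Let $\cA$ be a vector bundle of rank $e\ge1$ on a smooth variety $Y$. Let $\pi:\mathbb P\to Y$ be its bundle of rank one quotients, with universal quotient $\cA\to\cL$. Then for every $g\in K(Y)[z^{\pm1}]$,
\[
\pi_*\,g([\cL]^{-1})=\Res_{z=0,\infty}\frac{g(z)}{\lambda(\cA;z)}\frac{dz}z.
\]
\end{prop}

\begin{proof}
Both sides are $K(Y)$-linear in $g$. Both vanish on multiples of $\lambda(\cA;z)$: the right side by (R1), and the left side because over $\mathbb P$ this polynomial has the factor $1-[\cL]z$. Since the constant and leading coefficients of $\lambda(\cA;z)$ are units, division with remainder reduces us to $g=z^d$ with $0\le d<e$. Now $R\pi_*\cO_{\mathbb P}=\cO_Y$ and $R\pi_*\cL^{-d}=0$ for $0<d<e$, by the cohomology of projective space \cite[Theorem~III.5.1]{Ha}. These are the values found in Example~\ref{x:basic}.
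\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We show that the iterated residue, formed over $K(S)$, equals $[\cO_{\widetilde\Omega}]$. The theorem then follows on applying $f^*$, by Lemma~\ref{l:pullback} and (R2).

\subsection*{The integrand}
Rename the variables $z_{11},\dots,z_{1r_1},z_{21},\dots,z_{pr_p}$ as $x_1,\dots,x_n$, so that $x_c$ belongs to the vertex $w_c$. For $1\le c\le n$ and $j\in Q_0$, set
\[
\Lambda_{c,j}=\frac{\lambda(\cE_j;x_c)}{\prod_{b<c,\ w_b=j}(1-x_c/x_b)},
\qquad
\Theta_c=\frac{\prod_{j\in T(w_c)}\Lambda_{c,j}}{\Lambda_{c,w_c}}.
\]
Then
\[
\prod_{k=1}^pR_kI_kD_k=\prod_{c=1}^n\Theta_c\,\frac{dx_c}{x_c}.
\]
Indeed, the $\lambda$'s on the right give the $R_k$, and the factors $1-x_c/x_b$ that involve two different alphabets give the $I_k$. Within one alphabet we have $w_b=w_c\notin T(w_c)$, so $1-x_c/x_b$ occurs only in the numerator, as it does in $D_k$.

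Let $B_c=K(S)[x_1^{\pm1},\dots,x_c^{\pm1}]$. The fraction $\Theta_c$ is admissible in $x_c$ over $B_{c-1}$, and its denominator contains no other variable from the alphabet of $x_c$. Consequently, a Laurent polynomial times the $\Theta_c$ of one alphabet is a finite sum of products of admissible fractions, each in a single variable of that alphabet. Its residues in these variables may be taken in any order, and they yield a Laurent polynomial in the earlier variables. The iterated residue is therefore the last term $g_0$ of the recursion
\begin{equation}\label{e:rec}
g_n=1,\qquad g_{c-1}=\Res_{x_c=0,\infty}g_c\,\Theta_c\,\frac{dx_c}{x_c}\ \in B_{c-1}.
\end{equation}

\subsection*{The tower}
Start with $Y_0=S$ and $\cF^0_j=\cE_j$. For $c=1,\dots,n$, let $\pi_c:Y_c\to Y_{c-1}$ be the bundle of rank one quotients $\cF^{c-1}_{w_c}\to\cL_c$. Let $\cF^c_{w_c}$ be the kernel, and keep $\cF^c_j=\cF^{c-1}_j$ for $j\ne w_c$. Write $L_c=[\cL_c]$.

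A point of $Y_n$ is a representation $\psi\in S$ together with a flag of type $w$. Let $\widetilde Z\subset Y_n$ be the locus where $\psi$ preserves the flag. Over a trivializing open set $U\subset X$, the map $\widetilde Z\to S$ is $\mathrm{id}_U\times\rho$. The isomorphism of Proposition~\ref{p:res} is the natural map, so it globalizes and gives
\begin{equation}\label{e:push}
[\cO_{\widetilde\Omega}]=\pi_{1*}\cdots\pi_{n*}[\cO_{\widetilde Z}].
\end{equation}

On $Y_n$, let $\cW\subset\cV$ be the subbundle of maps preserving the flag. Then $\widetilde Z$ is the zero scheme of the section of $\cV/\cW$ induced by $\psi$. In a frame adapted to the flag, the components of this section are the matrix entries of $\psi$ from position $b$ to position $c$, where $b>c$ and $w_b\in T(w_c)$. These are independent linear coordinates, so the section is regular. Moreover, $\cV/\cW$ is filtered with the corresponding line bundles $\Hom(\cL_b,\cL_c)$ as quotients. The Koszul complex gives
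\begin{equation}\label{e:koszul}
[\cO_{\widetilde Z}]=\kappa_1\cdots\kappa_n,\qquad
\kappa_c=\prod_{\substack{b>c\\ w_b\in T(w_c)}}\Bigl(1-\frac{L_b}{L_c}\Bigr)
=\prod_{j\in T(w_c)}\lambda(\cF^{c-1}_j;L_c^{-1}).
\end{equation}
The last equality holds because, for $j\ne w_c$, the bundle $\cF^{c-1}_j$ is filtered with quotients the $\cL_b$ having $b>c$ and $w_b=j$. We use the last expression to regard $\kappa_c$ as a class on $Y_c$.

\subsection*{One residue for each projective bundle}
Let $\sigma_c:B_c\to K(Y_c)$ be the $K(S)$-algebra map that sends each $x_b$ to $L_b^{-1}$. Over $Y_{c-1}$, multiplicativity of $\lambda$ gives
\[
\lambda(\cE_j;z)=\lambda(\cF^{c-1}_j;z)\prod_{b<c,\ w_b=j}(1-L_bz).
\]
So $\sigma_{c-1}$, applied to coefficients, turns $\Lambda_{c,j}$ into $\lambda(\cF^{c-1}_j;x_c)$. (The cancelled factors are units in both Laurent series rings.) It therefore turns $\Theta_c$ into
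\[
\frac{\prod_{j\in T(w_c)}\lambda(\cF^{c-1}_j;x_c)}{\lambda(\cF^{c-1}_{w_c};x_c)}.
\]
The denominator is the one that Proposition~\ref{p:push} attaches to $\pi_c$, and the numerator becomes $\kappa_c$ at $x_c=L_c^{-1}$. Applying $\sigma_{c-1}$ to \eqref{e:rec}, and using (R2) and that proposition, we obtain
\[
\sigma_{c-1}(g_{c-1})=\pi_{c*}\bigl(\kappa_c\,\sigma_c(g_c)\bigr).
\]
Since $\kappa_1,\dots,\kappa_{c-1}$ come from $Y_{c-1}$, the projection formula gives
\[
\pi_{c*}\bigl(\kappa_1\cdots\kappa_c\,\sigma_c(g_c)\bigr)=\kappa_1\cdots\kappa_{c-1}\,\sigma_{c-1}(g_{c-1}).
\]
Use this for $c=n,\dots,1$. Together with \eqref{e:push} and \eqref{e:koszul}, it yields
\[
[\cO_{\widetilde\Omega}]=\pi_{1*}\cdots\pi_{n*}(\kappa_1\cdots\kappa_n)=g_0,
\]
which proves Theorem~\ref{t:main}.\qed

\begin{remark}
Sections \ref{s:PB} and \ref{s:proof} can be read in $G$-equivariant $K$-theory, with $V$ in place of $S$ and $E_i$ in place of $\cE_i$. They then show directly that the same iterated residue equals $[\cO_\Omega]\in K_G(V)$, and Lemma~\ref{l:pullback} is not needed.
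\end{remark}

\end{document}
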